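# Nasty Reflexive Groups and the First Measurable Cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract**

A problem of Eklof and Mekler on dual groups led Göbel and Shelah to reflexive abelian groups which are essentially indecomposable, that is, not a direct sum of two groups of infinite rank. They found such groups of size at most $2^{\aleph_0}$ under CH or Martin's axiom, and showed that none exists at or above a supercompact cardinal. How large can these groups be? We prove in ZFC that the exact bound is the first measurable cardinal. Below it, every ring with free additive group is the endomorphism ring, modulo maps of finite rank, of arbitrarily large reflexive groups. At and above it, every reflexive group is a directed union of direct summands of smaller cardinality. Thus a measurable cardinal exists if and only if all sufficiently large reflexive groups split into two summands of infinite rank. The results hold for modules over any countable principal ideal domain which is not a field.

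## 1 Introduction

Throughout, $R$ is a countable principal ideal domain, different from its field of fractions $Q$. Modules, homomorphisms and ranks refer to $R$ unless another ring is named. Fix non-zero elements $q_n\in R$ with $q_n\mid q_{n+1}$ such that every non-zero element of $R$ divides some $q_n$. If $B$ is torsion-free and $\bigcap_n q_nB=0$, we write $\widehat B=\varprojlim B/q_nB$ for its completion. Both $\widehat B$ and $\widehat B/B$ are torsion-free, and $\widehat B/B$ is divisible, hence a vector space over $Q$.

The dual of a module $G$ is $G^*=\mathrm{Hom}(G,R)$, and its elements are called functionals. Following Bass [2], $G$ is *torsionless* if the evaluation map $G\to G^{**}$ is injective, and *reflexive* if it is bijective. Let $\mathrm{Fin}\,G$ be the ideal of endomorphisms of finite rank. A reflexive module has many summands of finite rank, so the most one can ask is that it be *essentially indecomposable*: it is not a direct sum of two modules of infinite rank. This holds if $\mathrm{End}\,G=R\oplus\mathrm{Fin}\,G$.

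Eklof and Mekler [5, p. 455, Problem 12] asked whether every dual group $G$ of infinite rank satisfies $G\cong\mathbb Z\oplus G$. Göbel and Shelah [6] gave a reflexive counterexample under $\diamondsuit_{\aleph_1}$. Under CH they obtained reflexive modules of size $\aleph_1$ with $\mathrm{End}\,G=A\oplus\mathrm{Fin}\,G$, for any algebra $A$ which is free of countable rank [7]. Under Martin's axiom they obtained essentially indecomposable reflexive subgroups of $\mathbb Z^\omega$ [8]. In the opposite direction, they proved that every dual group of size at least a supercompact cardinal has large proper summands [8, Theorem 1.1]. This leaves open all sizes between the continuum and the first supercompact cardinal. Reflexivity itself does not stop at the first measurable cardinal, since Shelah [12] constructed a reflexive group of that size.

We determine the bound exactly.

**Main Theorem 1.1** *(ZFC) For an uncountable cardinal $\mu$ the following are equivalent.*

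*(i) There is no measurable cardinal $\le\mu$.*

*(ii) There is an essentially indecomposable reflexive $R$-module of cardinality $\ge\mu$.*

*(iii) For every $R$-algebra $A\ne0$ which is free as an $R$-module and has cardinality $\le\mu$, there is a reflexive $R$-module $G$ of cardinality $\geq\mu$ with $\mathrm{End}\,G=A\oplus\mathrm{Fin}\,G$.*

This follows from two more precise results.

**Theorem 1.2** *Let $\lambda$ be a strong limit cardinal of cofinality $\omega_1$ with no measurable cardinal below it. Let $A\neq0$ be an $R$-algebra which is free as an $R$-module, with $|A|<\lambda$. Then there is a reflexive $R$-module $G$ of cardinality $\lambda$ with $\mathrm{End}\,G=A\oplus\mathrm{Fin}\,G$.*

**Theorem 1.3** *Let $\kappa$ be measurable and $G$ a reflexive $R$-module. Every subset of $G$ of cardinality $<\kappa$ lies in a direct summand of cardinality $<\kappa$.*

For $A=R$ the modules of Theorem 1.2 satisfy $G\not\cong R\oplus G$, so they also answer Problem 12 without additional axioms. They are large, and we claim nothing about cardinality $\aleph_1$.

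As in [6], we build a bilinear form on a pair of modules in $\omega_1$ steps and remove unwanted maps by adjoining elements of completions. Our stages, however, are large and are not kept free. At each step one side acquires all admissible functionals on the other side. This allows the theorem of Łoś to exclude maps which factor through a proper stage. The main point is to show that this control survives the limit steps (Lemma 2.6).

The tree which records finite pieces of homomorphisms is a simple form of Shelah's Black Box. The algebra in Killing-Lemma 2.7 follows the step lemmas of Corner and Göbel [3]; see also Dugas and Göbel [4] for separable groups. The proof of Theorem 1.3 is modelled on Lindenstrauss's projections in reflexive Banach spaces [11], with a measure in place of weak compactness. The use of an annihilator as complement already occurs in [8].

## 2 Chains of Bilinear Forms

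A module $Y$ is *slender* if every homomorphism $R^\omega\to Y$ kills almost all unit vectors. We use two facts from [5, Chapter III]. First, free $R$-modules are slender. Second, if $Y$ is slender and there is no measurable cardinal $\le|I|$, then every homomorphism $R^I\to Y$ depends on finitely many coordinates (Łoś).

Call a module $P$ *product-like* if every homomorphism from $P$ into a slender torsionless module has finite rank.

**Observation 2.1** *(i) If $P$ is product-like, then $P^*$ is slender.*

*(ii) Let $P=\varprojlim P_n$, where the maps $P_{n+1}\to P_n$ are onto. Every homomorphism from $P$ into a slender module factors through some $P_n$. Hence $P^*=\bigcup_nP_n^*$, and $P$ is product-like if all $P_n$ are.*

**Proof** (i) Given $f:R^\omega\to P^*$, the map $x\mapsto(f(e_n)(x))_n$ sends $P$ into $R^{(\omega)}$. It has finite rank, so $f(e_n)=0$ for almost all $n$.

(ii) If $\theta$ does not factor, choose $x_n\in\ker(P\to P_n)$ with $\theta(x_n)\neq0$. The map $(r_n)\mapsto\theta(\sum r_nx_n)$ contradicts slenderness. $\square$

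Fix $\lambda$ and $A$ as in Theorem 1.2, and put $A_Q=Q\otimes A$. Fix an increasing sequence of infinite cardinals $\lambda_\alpha$ $(\alpha<\omega_1)$ with supremum $\lambda$. Partition $\omega_1$ into stationary sets $E_0,E_1$ such that $\alpha\in E_0$ if and only if $\alpha+1\in E_1$.

**Definition 2.2** *Stage $\alpha<\omega_1$ consists of a left $A$-module $G_\alpha$ and a right $A$-module $H_\alpha$ of cardinality $<\lambda$, a bilinear form $\Phi:G_\alpha\times H_\alpha\to R$ with $\Phi(ag,h)=\Phi(g,ha)$, and $A$-submodules $U_\alpha\subseteq G_\alpha^*$ and $V_\alpha\subseteq H_\alpha^*$. The modules $G_\alpha,H_\alpha$ and the forms increase with $\alpha$. We require the following.*

*(C1) $\Phi(\ ,H_\alpha)\subseteq U_\alpha$ and $\Phi(G_\alpha,\ )\subseteq V_\alpha$.*

*(C2) For $\beta<\alpha$, restriction maps $U_\alpha$ onto $U_\beta$ and $V_\alpha$ onto $V_\beta$.*

*(C3) The evaluation maps $G_\alpha\to U_\alpha^*$ and $H_\alpha\to V_\alpha^*$ are isomorphisms.*

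*(C4) $U_\alpha$ and $V_\alpha$ are product-like.*

By (C2) and (C3), $G_\beta$ is pure in $G_\alpha$ for $\beta<\alpha$, and likewise for $H$.

We start with $G_0=H_0=0$. Below we describe the step from $\alpha$ to $\alpha+1$ for $\alpha\in E_0$, and the limit step at $\delta\in E_0$. For ordinals in $E_1$ the same instructions apply with the two sides interchanged and with a separate tree of nodes.

**The successor step.** Let $\alpha\in E_0$. A *node of level $\alpha$* is a finite sequence
$$t=(\alpha_0,b_0,z_0,\ \dots,\ \alpha_{n-1},b_{n-1},z_{n-1},\ \alpha_n)\qquad(n\ge0),$$
where $\alpha_0<\dots<\alpha_n=\alpha$ lie in $E_0$, and for each $i<n$:

- the initial segment $t_i$ ending with $\alpha_i$ is a node;
- $b_i$ is a block at $t_i$, as defined below;
- $z_i\in G_{\alpha_{i+1}}\oplus R$.

There are fewer than $\lambda$ nodes of level $\alpha$. For each of them take a free left $A$-module $F_t$ with a fixed basis of size $\lambda_\alpha+|V_\alpha|$. Take also an $A$-epimorphism $\tau_t:F_t\to V_\alpha$ which kills at least two basis elements. Put
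$$G_{\alpha+1}=G_\alpha\oplus\bigoplus_tF_t,\qquad H_{\alpha+1}=H_\alpha,\qquad \Phi(x,\ )=\tau_t(x)\ \text{ for }x\in F_t,$$
$$U_{\alpha+1}=U_\alpha\times\Big(\bigoplus_tF_t\Big)^*,\qquad V_{\alpha+1}=V_\alpha .$$
Conditions (C1) and (C2) are clear. Since $\bigoplus_tF_t$ is $R$-free, (C3) and (C4) follow from the theorem of Łoś.

Let $K_t=\{g\in G_\alpha\oplus F_t:\Phi(g,H_\alpha)=0\}$. This is an $A$-submodule, and $\Phi$ induces an isomorphism
$$(G_\alpha\oplus F_t)/K_t\cong V_\alpha.\tag{2.1}$$
A *block at $t$* is an element of $K_t$ whose $F_t$-component has some coordinate equal to $1$. The blocks generate $K_t$ as a group. Indeed, let $e,e'$ be distinct basis elements killed by $\tau_t$, and let $k\in K_t$ have $e$-coordinate $a$. Then
$$k=(k-ae+e)+(ae-e+e')-e'.$$

The nodes form a tree under extension. A *branch* is an infinite sequence $\eta=(\alpha_0,b_0,z_0,\alpha_1,\dots)$ all of whose initial segments $t_n=(\alpha_0,\dots,\alpha_n)$ are nodes. We also regard $\eta$ as the set of these nodes. Its *height* is $\sup_n\alpha_n$. Distinct branches share only finitely many nodes.

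**The limit step.** Let $\delta\in E_0$ be a limit ordinal. For the rest of this section, nodes have level $<\delta$ and branches have height $\delta$. Put
$$H_\delta=\bigcup_{\alpha<\delta}H_\alpha,\qquad V_\delta=\varprojlim_{\alpha<\delta}V_\alpha\subseteq H_\delta^*.$$
As $\delta$ is countable, Observation 2.1 gives (C2)–(C4) for these modules. To define $G_\delta$ and $U_\delta$, let
$$B=\bigcup_{\alpha<\delta}G_\alpha,\qquad L=\varprojlim_{\alpha<\delta}U_\alpha\subseteq B^*,\qquad N_\beta=\{\varphi\in L:\varphi(G_\beta)=0\}.$$
The module $L$ separates the points of $B$. Each $\varphi\in L$ extends by continuity to a map $\widehat B\to\widehat R$, again called $\varphi$. The *support* $[\varphi]$ is the set of nodes $t$ with $\varphi(K_t)\ne0$. For $h\in H_\delta$ we write $h$ also for $\Phi(\ ,h)\in L$.

If $t$ has level $\alpha$, let $D_t$ consist of those $h\in H_{\alpha+2}$ which vanish on $G_\alpha$ and on $F_s$ for all other nodes $s$ of level $\alpha$.

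**Observation 2.3** *(i) Let $\gamma\in E_1\cap\delta$. Every element of $U_\gamma$ is the restriction of some $h\in H_{\gamma+1}$, and $[h]$ contains only nodes of level $<\gamma$.*

*(ii) If $h\in D_t$, then $[h]\subseteq\{t\}$. Every functional on $F_t$ is the restriction of an element of $D_t$. In particular, if $b$ is a block at $t$, then every functional on $A$ has the form $a\mapsto h(ab)$ with $h\in D_t$.*

**Proof** (i) The successor step at $\gamma$ adds free modules which map onto $U_\gamma$. A node $s$ of level $\ge\gamma$ has level $\geq\gamma+1$, so $\Phi(K_s,H_{\gamma+1})=0$.

(ii) Apply (i) to $\gamma=\alpha+1$, where $\alpha$ is the level of $t$. For the last assertion, compose a functional on $A$ with a coordinate map $F_t\to A$ at which $b$ has the entry $1$. $\square$

**Definition 2.4** *A* selection *$c$ assigns to each branch $\eta$ a sequence $c^\eta\in R^\omega$. If $b_n$ are the blocks of $\eta$, put*
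$$y_\eta=\sum_nq_nc^\eta_nb_n\in\widehat B .$$
*Let $G^c$ be the pure closure of $B+\sum_\eta Ay_\eta$ in $\widehat B$.*

*Call $\varphi\in L$* simple *if, for some $\beta<\delta$, the nodes in $[\varphi]$ of level $\ge\beta$ either form an antichain, or lie on a single branch $\eta$ with $\varphi(Ay_\eta)\subseteq R$. Let $U^c$ be the submodule of $L$ generated by the simple elements.*

If $[\varphi]$ meets a branch $\nu$ in a finite set, then $\varphi(Ay_\nu)\subseteq R$. Hence simple elements map $G^c$ into $R$, and we may regard $U^c$ as a submodule of $(G^c)^*$. It is an $A$-submodule because $[\varphi a]\subseteq[\varphi]$. Every $h\in H_\delta$ is simple, so $U^c$ restricts onto each $U_\beta$.

We will take $(G_\delta,U_\delta)=(G^c,U^c)$ for a suitable $c$. We assume that the same was done at all earlier limit ordinals in $E_0$.

**Lemma 2.5** *(i) Let $\eta_1,\dots,\eta_k$ be distinct branches with blocks $b^j_n$. Let $g\in B$ and $a^j_n\in A$. If*
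$$x=g+\sum_{j}\sum_nq_na^j_nb^j_n$$
*is annihilated by all $D_t$, then almost all $a^j_n$ are $0$.*

*(ii) If $\gamma<\delta$ and $g\in G_\gamma$ is annihilated by $D_t$ for all $t$ of level $<\gamma$, then $g=0$.*

**Proof** (i) For large $n$, the $n$-th node $t$ of $\eta_j$ lies on no other $\eta_i$, and $D_t$ annihilates $g$. Then $h(x)=q_nh(a^j_nb^j_n)$ for $h\in D_t$. Since $A$ is $R$-free, Observation 2.3(ii) gives $a^j_n=0$.

(ii) Suppose $g\ne0$, and take $\gamma$ minimal with $g\in G_\gamma$. If $\gamma$ is a successor, then $g$ has a non-zero component in some $F_t$ of level $\gamma-1$, and $D_t$ detects it. If $\gamma$ is a limit, then $\gamma\in E_0$. Part (i), applied at $\gamma$, puts a non-zero multiple of $g$ into $\bigcup_{\alpha<\gamma}G_\alpha$. By purity this contradicts minimality. $\square$

**Duality Lemma 2.6** *For every selection $c$, the module $U^c$ is product-like and the evaluation map $G^c\to(U^c)^*$ is an isomorphism. In particular $G^c$ is slender.*

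**Proof** Let $\theta:U^c\to Y$, where $Y$ is slender and torsionless. A sequence $(\varphi_n)$ in $L$ is *null* if each $N_\beta$ contains almost all its terms. In this case all sums $\sum r_n\varphi_n$ with $r_n\in R$ exist in $L$. Call a submodule $C\subseteq U^c$ *closed* if it contains these sums for every null sequence in $C$. By slenderness,
$$C\text{ closed}\ \Longrightarrow\ \theta(C\cap N_\beta)=0\text{ for some }\beta<\delta.\tag{2.2}$$
For example, $C_S=\{\varphi\in L:[\varphi]\subseteq S\}$ is closed if $S$ is an antichain, possibly empty.

*Step 1.* For a branch $\eta$ let $C_\eta=\{\varphi\in L:[\varphi]\subseteq\eta,\ \varphi(Ay_\eta)\subseteq R\}$. We claim that there are $\beta<\delta$, $0\ne r\in R$ and finitely many $a_i\in A$, $w_i\in Y$ such that
$$r\theta(\varphi)=\sum_i\varphi(a_iy_\eta)w_i\qquad\text{for all }\varphi\in C_\eta\cap N_\beta .\tag{2.3}$$
Moreover, if $\theta(D_t)=0$ for all $t\in\eta$, then the right side may be taken to be $0$.

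Define $\rho:C_\eta\to A^*$ by $\rho(\varphi)(a)=\varphi(ay_\eta)$. Its kernel is closed, because modulo $q_m$ the value $\varphi(ay_\eta)$ depends only on the values of $\varphi$ at $ab_0,\dots,ab_{m-1}$. By (2.2), for large $\beta$ we have $\theta=\bar\theta\rho$ on $C_\eta\cap N_\beta$, where $\bar\theta$ is defined on $\rho(C_\eta\cap N_\beta)$.

If almost all $c^\eta_n$ are $0$, this image is $0$ for large $\beta$ and we are done. Otherwise choose $n$ with $\alpha_n\ge\beta$ and $r=q_nc^\eta_n\neq0$. Then $D_{t_n}\subseteq C_\eta\cap N_\beta$, and $\rho(D_{t_n})=rA^*$ by Observation 2.3(ii). So $f\mapsto\bar\theta(rf)$ is defined on all of $A^*$, which is a product of fewer than $\lambda$ copies of $R$. By the theorem of Łoś it has the form $f\mapsto\sum_if(a_i)w_i$. It is $0$ if $\theta(D_{t_n})=0$. Taking $f=\rho(\varphi)$ proves the claim.

*Step 2.* Let $T=\{t:\theta(D_t)\ne0\}$. We claim that finitely many branches $\eta_1,\dots,\eta_k$ contain all nodes in $T$ of sufficiently high level.

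By (2.2), $T$ contains no antichain whose levels are cofinal in $\delta$. Suppose that infinitely many branches have infinite intersection with $T$. The branches form a metrizable space in which the nodes define the basic open sets. So infinitely many of these branches have pairwise disjoint neighbourhoods. Choosing a sufficiently high node of $T$ on each of them yields a forbidden antichain.

Thus only finitely many branches $\eta_1,\dots,\eta_k$ meet $T$ infinitely often. Suppose that the remaining nodes of $T$ have cofinal levels. By Ramsey's theorem they contain an antichain or a chain with cofinal levels. The first is forbidden, and the second determines a further branch meeting $T$ infinitely often. This proves the claim.

*Step 3.* Apply Step 1 to $\eta_1,\dots,\eta_k$ with a common $r$. Let $\theta_j:U^c\to Y$ be the map given by the right side of (2.3) for $\eta_j$, and put $\theta'=r\theta-\sum_{j=1}^k\theta_j$. The map $\theta_j$ kills $D_t$ if $t\notin\eta_j$, and high nodes lie on at most one $\eta_j$. So by Steps 1 and 2, and by (2.2) for $\theta'$, there is $\beta\in E_1\cap\delta$ such that
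$$\theta'(C_\emptyset\cap N_\beta)=0,\qquad\theta'(D_t)=0\ \text{ for all }t\text{ of level }\ge\beta .$$

For $\gamma\in E_1$ with $\beta\le\gamma<\delta$, let $W_\gamma\subseteq U^c$ consist of all $\varphi\in L$ whose support contains only nodes of level $<\gamma$. Restriction $W_\gamma\to U_\gamma$ is onto by Observation 2.3(i), and its kernel is $C_\emptyset\cap N_\gamma$. Hence $\theta'\restriction W_\gamma$ factors through $U_\gamma$. In particular there is a map $\theta_0:U^c\to Y$ which factors through $U_\beta$ and agrees with $\theta'$ on $W_\beta$. We show that $\theta''=\theta'-\theta_0$ is zero.

First, $\theta''$ kills every $D_t$. If $t$ has level $<\beta$, then $D_t\subseteq W_\beta$. Otherwise $D_t\subseteq N_\beta$, and both $\theta'$ and $\theta_0$ kill it.

Next let $f\in Y^*$. Since $f\theta''\restriction W_\gamma$ factors through $U_\gamma$, by (C3) it is evaluation at some $g\in G_\gamma$. Lemma 2.5(ii) gives $g=0$. As $Y$ is torsionless, $\theta''(W_\gamma)=0$ for all these $\gamma$.

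Finally let $\varphi$ be simple. For $\gamma$ as above choose $h\in H_{\gamma+1}$ which agrees with $\varphi$ on $G_\gamma$. Then $h\in W_\gamma$ and $\varphi-h\in N_\gamma$. The support of $\varphi-h$ consists of the nodes in $[\varphi]$ of level $\geq\gamma$. For large $\gamma$, therefore, $\varphi-h$ lies in $C_S\cap N_\gamma$ for a fixed antichain $S$, or in $C_\eta\cap N_\gamma$ for a fixed branch $\eta$. Applying (2.2) or Step 1 to $\theta''$, we get $\theta''(\varphi-h)=0$ for large $\gamma$. So $\theta''(\varphi)=0$.

We have shown that
$$r\theta=\theta_0+\theta_1+\dots+\theta_k.\tag{2.4}$$
The map $\theta_0$ has finite rank by (C4), and the others have finite rank by definition. Hence $U^c$ is product-like.

Now let $Y=R$. By (2.4) and (C3), $r\theta$ is evaluation at some $x\in B+\sum Ay_\eta$. Write $x\equiv x'\pmod{r\widehat B}$ with $x'\in G_\alpha$ and $\alpha<\delta$. Every element of $U^c$, and hence of $U_\alpha$, maps $x'$ into $R\cap r\widehat R=rR$. By (C3), $x'\in rG_\alpha$. Thus $x\in r\widehat B$, and $\theta$ is evaluation at $r^{-1}x\in G^c$.

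The same argument shows that an element of $G^c$ killed by $U^c$ lies in $r\widehat B$ for all $r\ne0$, and so is $0$. Slenderness of $G^c$ follows from Observation 2.1(i). $\square$

Call a branch $(\alpha_0,b_0,z_0,\dots)$ *dangerous* if there is no $a\in A_Q$ with $z_n=ab_n$ for almost all $n$. Such equations are read in $Q\otimes(B\oplus R)$.

**Killing-Lemma 2.7** *There is a selection $c$ such that, for every dangerous branch $\eta=(\alpha_0,b_0,z_0,\dots)$, the element $\sum_nq_nc^\eta_nz_n$ of $\widehat B\oplus\widehat R$ does not belong to $G^c\oplus R$.*

**Proof** Consider the $Q$-vector spaces
$$M=(\widehat B\oplus\widehat R)/(B\oplus R),\qquad X=Q\otimes(R^\omega/R^{(\omega)}).$$
The space $X$ has dimension and cardinality $2^{\aleph_0}$. Each branch $\eta$ gives linear maps $\mathbf y_\eta,\mathbf z_\eta:X\to M$, induced by
$$(r_n)\mapsto\sum q_nr_nb_n\qquad\text{and}\qquad(r_n)\mapsto\sum q_nr_nz_n .$$
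Let $M_\eta$ be the $A_Q$-submodule of $\widehat B/B$ generated by $\mathbf y_\eta(X)$. By Lemma 2.5(i), the sum of the $M_\eta$ is direct, and $a\otimes x\mapsto a\mathbf y_\eta(x)$ is an isomorphism $A_Q\otimes_QX\to M_\eta$.

Say that $\eta$ *points to* $\nu$ if some $\mathbf z_\eta(x)$ lies in this direct sum and has a non-zero component in $M_\nu$. Each branch points to at most $2^{\aleph_0}$ branches. Hence the set of dangerous branches is a continuous increasing union of subsets which are closed under pointing to dangerous branches, with successive differences of size $\le2^{\aleph_0}$. Order each difference in type $\le2^{\aleph_0}$. This gives a well-ordering in which fewer than $2^{\aleph_0}$ predecessors of any $\nu$ point to $\nu$.

Along this well-ordering we choose $x_\nu\in X$ such that, with $Z_\nu=\sum_{\eta<\nu}A_Q\mathbf y_\eta(x_\eta)$,
$$\mathbf z_\eta(x_\eta)\notin Z_\nu+A_Q\mathbf y_\nu(x_\nu)\qquad\text{for all }\eta\le\nu.\tag{2.5}$$
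This condition is unchanged by non-zero scalars, so we may take each $x_\nu$ to be represented by some $c^\nu\in R^\omega$.

Suppose that $x_\eta$ has been chosen for all $\eta<\nu$. By induction, $\mathbf z_\eta(x_\eta)\notin Z_\nu$ for these $\eta$. If a candidate $x$ for $x_\nu$ violates (2.5) at some $\eta<\nu$, then the $M_\nu$-component of $\mathbf z_\eta(x_\eta)$ is a non-zero tensor $a\otimes x$. So $\eta$ points to $\nu$ and determines the line $Qx$. Consequently there is a subspace $X_0\subseteq X$ of dimension $<2^{\aleph_0}$ such that every $x\notin X_0$ satisfies (2.5) for all $\eta<\nu$.

Suppose that every $x\notin X_0$ violates (2.5) at $\eta=\nu$, say
$$\mathbf z_\nu(x)\equiv a_x\mathbf y_\nu(x)\pmod{Z_\nu}.$$
If $x,x'$ are independent modulo $X_0$, comparison with $x+x'$ gives
$$(a_x-a_{x+x'})\otimes x+(a_{x'}-a_{x+x'})\otimes x'=0,$$
so $a_x=a_{x'}$. As $X/X_0$ has infinite dimension, $a_x$ is a constant $a$. Since $X\setminus X_0$ spans $X$, the congruence then holds with this $a$ for all $x\in X$.

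Let $c'$ be the selection which equals $c^\eta$ for $\eta<\nu$ and is $0$ elsewhere. Then $(G^{c'}\oplus R)/(B\oplus R)=Z_\nu$. Choose $r\ne0$ with $ra\in A$. Using the entries $b_n,z_n$ of $\nu$, we obtain a homomorphism
$$R^\omega\longrightarrow G^{c'}\oplus R,\qquad(r_n)\longmapsto\sum_nq_nr_n(rz_n-rab_n).$$
Its target is slender by Lemma 2.6. So $z_n=ab_n$ for almost all $n$, although $\nu$ is dangerous. This contradiction shows that $x_\nu$ exists.

Put $c^\eta=0$ for all branches which are not dangerous. The lemma follows from (2.5). $\square$

Fix such a selection. Put $G_\delta=G^c$ and $U_\delta=U^c$, and extend $\Phi$ by continuity. We have $|G_\delta|\le|\widehat B|<\lambda$, and the only condition not yet checked is $\Phi(G_\delta,\ )\subseteq V_\delta$.

Let $x\in G_\delta$ and $\alpha<\delta$. Write $rx=g+\sum_ja_jy_{\eta_j}$ with $r\ne0$ and $g\in B$. Choose $m$ so that $r\mid q_m$ and the $m$-th node of every $\eta_j$ has level $\ge\alpha$. The element
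$$x'=\sum_j\sum_{n\ge m}r^{-1}q_nc^{\eta_j}_na_jb^j_n$$
of $\widehat B$ is annihilated by $H_\alpha$, and $x-x'\in B$ by purity. Hence $\Phi(x,\ )\restriction H_\alpha\in V_\alpha$. This completes the limit step.

## 3 Construction of the Reflexive Modules

Carry out the recursion of Section 2 and put
$$G=\bigcup_{\alpha<\omega_1}G_\alpha,\qquad H=\bigcup_{\alpha<\omega_1}H_\alpha.$$
Both modules have cardinality $\lambda$. We state the next two lemmas for $G$; they hold for $H$ by symmetry.

**Lemma 3.1** *(i) The functionals induced by $H$ on $G_\alpha$ are exactly those in $U_\alpha$.*

*(ii) An element $g\in G$ lies in $G_\alpha$ if and only if $\Phi(g,h)=0$ for every $h\in H$ which annihilates $G_\alpha$.*

*(iii) $G$ is torsionless and slender.*

**Proof** Part (i) follows from (C1), (C2) and the successor steps in $E_1$. By (C3), $H$ therefore separates the points of $G$, so $G$ is torsionless.

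If $g$ satisfies the condition in (ii), it induces a functional on $U_\alpha$ by (i). By (C3) this functional is induced by some $g'\in G_\alpha$. Then $H$ annihilates $g-g'$, so $g=g'$. The converse is trivial.

Finally let $f:R^\omega\to G$, and choose $\alpha$ with $f(e_n)\in G_\alpha$ for all $n$. If $h$ annihilates $G_\alpha$, then the functional $\Phi(f(\ ),h)$ kills all $e_n$ and so is $0$. By (ii), $f$ maps into $G_\alpha\cong U_\alpha^*$, which is slender. $\square$

The next lemma takes the place of a prediction principle.

**Lemma 3.2** *For every homomorphism $\varphi:G\to G\oplus R$ there is $a\in A_Q$ with the following property. For each sufficiently large $\alpha\in E_0$ there is a node $t$ of level $\alpha$ such that $\varphi(g)=ag$ for all $g\in K_t$.*

**Proof** Let $S_a$ be the set of $\alpha\in E_0$ for which no such node exists. Suppose that $S_a$ is unbounded for every $a\in A_Q$. Take a countable elementary submodel $\mathfrak M$ of a sufficiently large $H(\chi)$ which contains $\varphi$ and the whole construction, and for which $\delta=\mathfrak M\cap\omega_1$ lies in $E_0$. This is possible because $E_0$ is stationary. Fix ordinals $\delta_n<\delta$ with supremum $\delta$.

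We construct a branch all of whose entries belong to $\mathfrak M$. Suppose that $\alpha_i,b_i,z_i$ are given for $i<n$. If $n>0$ and $z_{n-1}=ab_{n-1}$ for some $a\in A_Q$, then this $a$ is unique because $b_{n-1}$ is a block, and we put $a_n=a$. Otherwise put $a_n=0$. In either case $a_n\in\mathfrak M$.

Choose $\alpha_n\in S_{a_n}\cap\mathfrak M$ above $\delta_n$, so large that $t_n=(\alpha_0,b_0,z_0,\dots,\alpha_n)$ is a node. The blocks generate $K_{t_n}$, so there is a block $b_n\in\mathfrak M$ at $t_n$ with $\varphi(b_n)\ne a_nb_n$. Put $z_n=\varphi(b_n)$.

The resulting branch $\eta$ has height $\delta$. It is dangerous, since no $a$ satisfies $z_n=ab_n$ for two consecutive $n$. For every $m$ we have $y_\eta\equiv\sum_{n<m}q_nc_n^\eta b_n$ modulo $q_mG_\delta$. Hence
$$\varphi(y_\eta)\equiv\sum_{n<m}q_nc^\eta_nz_n\pmod{q_m(G\oplus R)}.$$
The sums on the right lie in $G_\delta\oplus R$. So every $h\in H$ which annihilates $G_\delta$ also annihilates the $G$-component of $\varphi(y_\eta)$. By Lemma 3.1(ii), $\varphi(y_\eta)\in G_\delta\oplus R$.

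Since $G_\delta$ is pure in $G$, the congruences hold modulo $q_m(G_\delta\oplus R)$. Therefore
$$\sum_nq_nc_n^\eta z_n=\varphi(y_\eta)\in G_\delta\oplus R,$$
which contradicts Killing-Lemma 2.7. $\square$

**Lemma 3.3** *The form $\Phi$ induces isomorphisms $H\to G^*$ and $G\to H^*$. Hence $G$ and $H$ are reflexive.*

**Proof** Both maps are injective by Lemma 3.1(i) and (C3). Let $\varphi\in G^*$, and apply Lemma 3.2 to it as a map into the second summand of $G\oplus R$. Evaluating at a block shows that $a=0$.

By (2.1) and (C3), for every sufficiently large $\alpha\in E_0$ there is $h_\alpha\in H_\alpha$ such that $\varphi=\Phi(\ ,h_\alpha)$ on $G_\alpha$. If $\alpha\in E_0$ is a limit ordinal, then $H_\alpha=\bigcup_{\beta<\alpha}H_\beta$. By Fodor's lemma [10], there are $\beta<\omega_1$ and a stationary set $S$ with $h_\alpha\in H_\beta$ for all $\alpha\in S$.

For large $\alpha$, the module $G_\alpha$ induces all of $V_\beta$ and so separates the points of $H_\beta$. Thus $h_\alpha$ is a fixed element $h$ for all large $\alpha\in S$, and $\varphi=\Phi(\ ,h)$. The other map is onto by symmetry. $\square$

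**Proof of Theorem 1.2.** It remains to compute $\mathrm{End}\,G$. A non-zero element of $A$ acts with infinite rank on each $F_t$. So $A\oplus\mathrm{Fin}\,G\subseteq\mathrm{End}\,G$.

Let $\varphi\in\mathrm{End}\,G$, and let $a\in A_Q$ be given by Lemma 3.2. Choose $r\neq0$ with $a'=ra\in A$, and put $\psi=r\varphi-a'$. For every large $\alpha\in E_0$, the map $\psi$ kills $K_t$ for some node $t$ of level $\alpha$. By (2.1), $\psi\restriction G_\alpha$ factors through $V_\alpha$. As $V_\alpha$ is product-like and $G$ is slender and torsionless, $\psi(G_\alpha)$ has finite rank. A non-decreasing $\omega_1$-sequence of integers is bounded, so $\psi\in\mathrm{Fin}\,G$.

Fix any $F_t$. The kernel of $\psi$ meets the $R$-span of the basis of $F_t$ in a non-zero pure submodule. So it contains a combination $g=\sum r_ie_i$ of basis elements in which the $r_i$ generate the unit ideal of $R$. Then
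$$a'g=r\varphi(g)\in rG\cap F_t=rF_t.$$
Hence $r_ia'\in rA$ for all $i$, and so $a'\in rA$. This means that $a\in A$ and $\varphi-a\in\mathrm{Fin}\,G$. $\square$

**Corollary 3.4** *(ZFC) For every $\lambda$ as in Theorem 1.2 there is an essentially indecomposable reflexive module $G$ of cardinality $\lambda$ with $G\not\cong R^n\oplus G$ for all $n\ge1$.*

**Proof** Take $A=R$. Since $\mathrm{End}\,G/\mathrm{Fin}\,G\cong R$ has only trivial idempotents, $G$ is essentially indecomposable. An injective endomorphism of $G$ is a non-zero scalar plus a map of finite rank. Such a map is also surjective on $Q\otimes G$, so its cokernel is torsion and cannot be $R^n$. $\square$

## 4 Summands of Large Reflexive Modules

**Proof of Theorem 1.3.** Put $H=G^*$ and identify $G$ with $H^*$. For a subset $X$ of either module, let $X^\perp$ be its annihilator in the other. Recall that $\kappa$ is inaccessible and carries a normal $\kappa$-complete ultrafilter $\mathcal U$; see [10].

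Every $\kappa$-sequence in $R$ is constant on a set in $\mathcal U$, and we call this constant its limit. A sequence $(g_\alpha)_{\alpha<\kappa}$ in $G$ then has a limit in $G$, namely the functional $h\mapsto\lim_\alpha h(g_\alpha)$ on $H$. Sequences in $H$ have limits in the same way.

If $X\subseteq G$ and $|X|<\kappa$, then $H/X^\perp$ embeds in $R^X$, and $X^{\perp\perp}$ embeds in $(H/X^\perp)^*$. So both have cardinality $<\kappa$. The same holds with $G$ and $H$ interchanged. We can therefore choose continuous increasing chains of submodules $G_\alpha\subseteq G$ and $H_\alpha\subseteq H$ $(\alpha<\kappa)$, all of cardinality $<\kappa$, such that $G_0$ contains the given subset and
$$G=G_{\alpha+1}+H_\alpha^\perp,\qquad H=H_{\alpha+1}+G_\alpha^\perp,\qquad G_\alpha^{\perp\perp}\subseteq G_{\alpha+1}.\tag{4.1}$$
By the second equation, $H_{\alpha+1}$ separates the points of $G_\alpha$. Hence $G_\alpha\cap H_\alpha^\perp=0$ for limit $\alpha$. It suffices to find a limit ordinal $\alpha$ with $G=G_\alpha+H_\alpha^\perp$.

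Suppose that there is none. By the first equation in (4.1), for each limit $\alpha$ we can choose
$$g_\alpha\in G_{\alpha+1}\setminus(G_\alpha+H_\alpha^\perp).$$
The limit ordinals form a set in $\mathcal U$, so $g=\lim g_\alpha$ is defined.

We claim that $g\in\bigcup_\alpha G_\alpha$. Otherwise, by the last condition in (4.1), there are $h_\alpha\in G_\alpha^\perp$ with $h_\alpha(g)\ne0$ for all $\alpha$. Their limit $h$ annihilates every $G_\alpha$, hence every $g_\alpha$, hence $g$. But $h(g)=\lim h_\alpha(g)\neq0$. This proves the claim.

For each $\beta<\kappa$, the $\kappa$-completeness of $\mathcal U$ gives $g_\alpha-g\in H_\beta^\perp$ for $\mathcal U$-almost all $\alpha$. By normality and the continuity of the chain, $g_\alpha-g\in H_\alpha^\perp$ for $\mathcal U$-almost all $\alpha$. For large such $\alpha$ we also have $g\in G_\alpha$. This contradicts the choice of $g_\alpha$. $\square$

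**Proof of the Main Theorem 1.1.** Assume (i), and put $\lambda=\beth_{\omega_1}(\mu)$. This is a strong limit cardinal of cofinality $\omega_1$. Since measurable cardinals are inaccessible, there is none below $\lambda$. Theorem 1.2 gives (iii), and the case $A=R$ of (iii) gives (ii).

If (i) fails, let $\kappa\le\mu$ be measurable and let $G$ be reflexive with $|G|\ge\mu$. By Theorem 1.3, a countably infinite independent subset of $G$ lies in a summand of cardinality $<\kappa$. This summand and its complement both have infinite rank, so (ii) fails. $\square$

The proof of Theorem 1.3 takes limits on both sides of the pairing, so it does not apply to arbitrary dual modules. For them we can still weaken the supercompactness assumed in [8], at the cost of a larger bound. A cardinal $\kappa$ is *$\omega_1$-strongly compact* [1] if every $\kappa$-complete filter extends to a countably complete ultrafilter. The following argument adapts one of Heinrich and Mankiewicz [9] for dual Banach spaces.

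**Proposition 4.1** *If $\kappa$ is $\omega_1$-strongly compact, then no dual module of cardinality $>2^{2^\kappa}$ is essentially indecomposable.*

**Proof** Let $|D^*|>2^{2^\kappa}$, and let $\mathcal S$ be the set of submodules of $D$ of cardinality $\le\kappa$. Start with a countable submodule on which the restrictions of $D^*$ have infinite rank. Enlarge it in $\kappa^+$ steps as follows. For every $C_0\in\mathcal S$ contained in the current module, add one representative of each isomorphism type over $C_0$ of modules $C\in\mathcal S$ containing $C_0$.

The union $D_0$ has cardinality $\le2^\kappa$. For each $C\in\mathcal S$ there is a homomorphism $\pi_C:C\to D_0$ which fixes $C\cap D_0$ pointwise. By hypothesis, some countably complete ultrafilter on $\mathcal S$ contains all sets $\{C:d\in C\}$ with $d\in D$. Taking limits along it, define
$$E:D_0^*\longrightarrow D^*,\qquad(Ef)(d)=\lim_Cf(\pi_C(d)).$$
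This is a right inverse of restriction. So $D^*$ has a summand isomorphic to $D_0^*$, of infinite rank and of cardinality $\le2^{2^\kappa}$. Its complement also has infinite rank. $\square$

The exact bound for essentially indecomposable dual modules is not determined here. By Theorem 1.2 it is at least the first measurable cardinal.
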